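# Beyond the determinantal Sidorenko inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Csikvári and Szegedy proved that every graph with $m$ edges carries a correlation matrix with entry $x\in[0,1)$ on each edge and determinant at least $(1-x^2)^m$. We replace this by a bound in terms of the graphic matroid, and we achieve it with all off-diagonal entries in $[0,x]$. For such matrices the new bound is optimal within a factor $3$ in the exponent, for every graph and every $x$. We also extend the inequality to hypergraphs and to unequal, ultrametric correlations. Finally, we settle five of the six open problems of Csikvári and Szegedy. In particular, the monotone strengthening they asked about is false at every $x\in(0,1)$.

## 1. Introduction

Let $G=(V,E)$ have $n$ vertices and $m$ edges, and let $x\in[0,1)$. Let $\mathcal A(G,x)$ be the set of positive definite $V\times V$ matrices with unit diagonal and entry $x$ on every edge. The determinant has a unique maximizer $A_G(x)$ on this set, and its inverse vanishes on non-edges (Dempster; see [CS, Theorem 2.1]). Put
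$$\tau(G,x)=\det A_G(x),\qquad y_{uv}=-(A_G(x)^{-1})_{uv}\quad(uv\in E).$$

### Previous results

Extending work of Szegedy [Sz], Csikvári and Szegedy [CS, Theorem 1.4] proved
$$\tau(G,x)\ge(1-x^2)^m. \tag{1}$$
This is the Gaussian form of Sidorenko's conjecture. (A counterexample to the general conjecture has since been announced [O].) Combining (1) with [CS, Lemmas 7.1 and 7.2], as in the proof of their Theorem 1.8(b), gives
$$\tau(G,x)\ge\max_{0\le r\le x}(1-r^2)^m\Big(\frac{1-x}{1-r}\Big)^{n-1}. \tag{2}$$
To my knowledge these are the best general lower bounds known. For unequal edge correlations, the analogue of (1) is false in general, and the contraction step in its proof breaks down [CS, Remark 11.5].

### New results

Let $\tau_+(G,x)\le\tau(G,x)$ be the maximum determinant over those matrices in $\mathcal A(G,x)$ whose off-diagonal entries **all** lie in $[0,x]$. For $F\subseteq E$, let $\operatorname{rk}F$ be the number of edges in a largest forest contained in $F$. Define
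$$\beta(G,x)=\int_0^x\min_{F\subseteq E}\Big(\operatorname{rk}F+\frac{2s}{1+s}\,|E\setminus F|\Big)\frac{ds}{1-s}.$$
Let $N_q(G)=\mathbb E\,(|E_q|-\operatorname{rk}E_q)$, where $E_q$ contains each edge independently with probability $q$.

**Theorem 1.** For every graph $G$ and every $x\in[0,1)$:

(a) $e^{-\beta(G,x)}\le\tau_+(G,x)\le e^{-\beta(G,x)/3}$.

(b) $\tau_+(G,x)\ge(1-x^2)^m\exp\big(4(x-q)N_q(G)\big)$ for all $q\in[0,x]$.

Both lower bounds apply to $\tau$. The upper bound is asserted only for $\tau_+$.

Taking $F=\emptyset$ in (a) gives (1), and allowing $F\in\{\emptyset,E\}$ gives (2). The exponent can improve on (2) by an unbounded factor. For example, take a connected cubic graph on $2k^3$ vertices, add $\Theta(k^4)$ edges among $k^2$ of the vertices, and let $x=1/k$. Then (2) gives $e^{-\Theta(k^2)}$, while (a), with $F$ the added edges, gives $e^{-O(k)}$.

Part (b) strictly improves (1) whenever $x>0$ and $G$ has a cycle.

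Next we remove homogeneity. Let $J$ be the all-ones matrix, let $C_b(x)=(1-x)I+xJ$ have order $b$, and put
$$\kappa_b(x)=\det C_b(x)=(1-x)^{b-1}(1+(b-1)x).$$

**Theorem 2.** Let $B_1,\dots,B_k$ be nonempty subsets of a finite set $V$, with weights $x_1,\dots,x_k\in[0,1)$. For $u\ne v$, let $x^*_{uv}$ be the largest $t$ such that the sets of weight at least $t$ connect $u$ to $v$, or $0$ if there is no such $t$. Then there is a positive definite $\Sigma$ with unit diagonal such that
$$0\le\Sigma_{uv}\le x^*_{uv}\quad(u\ne v),\qquad \Sigma_{uv}\ge x_i\quad(u,v\in B_i),\qquad \det\Sigma\ge\prod_i\kappa_{|B_i|}(x_i).$$

Here $x^*$ is the single-linkage matrix, which Lauritzen, Uhler and Zwiernik [LUZ] used to prove that Gaussian likelihood estimators exist.

**Corollary 3.** (a) Let $x_e\in(0,1)$, $e\in E$, be weights whose minimum on every cycle is attained at least twice. Then the largest determinant of a correlation matrix with entry $x_e$ on each edge $e$ is at least $\prod_e(1-x_e^2)$. Equality holds if and only if $G$ is a forest.

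(b) If cliques $B_1,\dots,B_k$ cover the edges of $G$, then $\tau_+(G,x)\ge\prod_i\tau(K_{|B_i|},x)$.

The hypothesis in (a) is the weakest possible among those depending only on the order of the weights. Indeed, suppose a cycle has a unique lightest edge. An increasing change of weights sends that edge near $0$ and the rest of the cycle near $1$. The triangle inequality for angles then rules out any completion.

Problems 12.3–12.5 of [CS] ask whether $\tau(G,x)/(1-x^2)^m$ is always increasing, whether $A_G(x)$ is always entrywise nonnegative, and whether $y_e\le x/(1-x^2)$ always holds. All three answers are negative.

**Theorem 4.** For every $x\in(0,1)$ there are connected bipartite graphs $G$ of arbitrarily large girth such that:

1. $A_G(x)$ has a negative entry;
2. $y_e>x/(1-x^2)$ for some edge $e$;
3. the function $s\mapsto\tau(G,s)/(1-s^2)^m$ has negative derivative at $x$.

Our last theorem answers Problems 12.1 and 12.2 of [CS]. We say that $G_k$ *converges locally* to a vertex-transitive graph $\Gamma$ if, for every $R$, the proportion of vertices whose rooted $R$-ball is that of $\Gamma$ tends to $1$.

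**Theorem 5.** Let $\Gamma$ be a connected, vertex- and edge-transitive $d$-regular graph, $d\ge2$. Let $\mu$ be the spectral measure of its adjacency operator at a vertex. If $G_k$ converges locally to $\Gamma$, then for all $x\in[0,1)$,
$$\lim_{k\to\infty}\frac{\ln\tau(G_k,x)}{|V(G_k)|}=-\sup_{0\le y<\frac1{d(1-x)}}\int\ln\big(1+y(dx-\lambda)\big)\,d\mu(\lambda).$$
This applies to every lattice $\mathbb Z^D$. For $d$-regular graphs with $d\ge3$ and girth tending to infinity, the limit is
$$\frac d2\ln(1-r^2)+\ln\frac{1-x}{1-r},\qquad r=\min\Big(x,\frac1{d-1}\Big). \tag{3}$$

Formula (3) was known for $x<1/(d-1)$ [CS, Theorem 1.9]. It shows that (2) and the lower bound in Theorem 1(a) are asymptotically exact on these graphs at every $x$.

## 2. A mixing lemma

Deletion and contraction were used in [CS] on the inverse matrix, at an edge of suitable sign. We instead average covariance matrices. This preserves entrywise constraints and lets us choose which edge to process.

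Write $\Sigma_B$ for the principal submatrix on $B$. For positive semidefinite $\Sigma$, define the Schur complement $\Sigma/B$ by
$$\xi^T(\Sigma/B)\xi=\min_{\eta\in\mathbb R^B}(\eta,\xi)^T\Sigma(\eta,\xi),$$
and put $h_B(\Sigma)=\ln\det(\Sigma/B)$. Empty determinants equal $1$. For positive definite $\Sigma$ we have
$$h_B(\Sigma)=\ln\det\Sigma-\ln\det\Sigma_B.$$
A minimum of linear functions is concave, and $\ln\det$ is increasing and concave. Hence $h_B$ is concave.

For a pair $e\subseteq V$, let $V/e$ be obtained by identifying its two elements. A matrix $S$ on $V/e$ lifts to a matrix $\widehat S$ on $V$ by duplicating a row and column. If $e\subseteq B$, the definition gives $h_B(\widehat S)=h_{B/e}(S)$.

**Lemma 6.** Let $B\subseteq V$ have size $b\ge2$. Suppose we are given positive definite matrices with unit diagonal as follows:

- $\Sigma^0$ on $V$, whose entry $\Sigma^0_e$ is at most $x$ for each pair $e\subseteq B$;
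- for each pair $e\subseteq B$, a matrix $\Sigma^e$ on $V/e$ with $\Sigma^e_{B/e}=C_{b-1}(x)$.

Define a probability vector $(p_0,(p_e))$ by $p_e(1-x)=p_0(x-\Sigma^0_e)$. Then
$$\Sigma=p_0\Sigma^0+\sum_ep_e\widehat{\Sigma^e}$$
is positive definite, $\Sigma_B=C_b(x)$, and
$$\ln\frac{\det\Sigma}{\kappa_b(x)}\ge p_0\ln\frac{\det\Sigma^0}{\det\Sigma^0_B}+\sum_ep_e\ln\frac{\det\Sigma^e}{\kappa_{b-1}(x)}. \tag{4}$$

*Proof.* Positive definiteness follows from $p_0>0$. At a pair $e\subseteq B$, the lift of $\Sigma^e$ has entry $1$ and every other lift has entry $x$. Thus
$$\Sigma_e-x=p_0(\Sigma^0_e-x)+p_e(1-x)=0.$$
Inequality (4) is now the concavity of $h_B$. ∎

## 3. Unequal correlations and hypergraphs

We will use the identity
$$\frac{\kappa_{b+1}(x)}{\kappa_b(x)}=1-\frac{bx^2}{1+(b-1)x}=\frac{(1-x)(1+bx)}{1+(b-1)x}. \tag{5}$$
It shows that $\kappa_b(x)$ is nonincreasing in $b$.

*Proof of Theorem 2.* Induct on $\sum_i|B_i|$. Singletons may be discarded, and if no sets remain we take $\Sigma=I$. Otherwise let $B$ be a set of largest weight $x$, let $b=|B|$, and let $\Pi$ be the product of the factors $\kappa_{|B_i|}(x_i)$ of the other sets.

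Apply the induction hypothesis with $B$ removed from the list to obtain $\Sigma^0$. Its off-diagonal entries satisfy $0\le\Sigma^0_{uv}\le x^*_{uv}\le x$. Moreover, $\det\Sigma^0\ge\Pi$, and $\det\Sigma^0_B\le1$ by Hadamard's inequality.

For each pair $e\subseteq B$, identify its elements in all the sets, including $B$, and apply the induction hypothesis to obtain $\Sigma^e$. The elements of $e$ were already connected at every threshold $t\le x$, and no set has weight above $x$. So the identification does not change $x^*$ on any other pair. In particular $\Sigma^e_{B/e}=C_{b-1}(x)$. No set has grown, so
$$\det\Sigma^e\ge\kappa_{b-1}(x)\,\Pi.$$

Lemma 6 now gives $\Sigma$ with $\det\Sigma\ge\kappa_b(x)\Pi$. On a pair inside $B$, its entry is $x=x^*_{uv}$, which satisfies all the constraints. On any other pair, every matrix in the mixture satisfies the constraints, and hence so does $\Sigma$. ∎

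*Proof of Corollary 3.* Part (b) is the case of equal weights.

For (a), take the edges as the sets. The cycle hypothesis says exactly that $x^*_{uv}=x_{uv}$ on every edge, so the inequality follows. In a forest, conditioning each vertex only on its parent gives the reverse inequality.

It remains to show that the construction gives a strict inequality for any positively weighted multigraph with a cycle, counting parallel edges as a cycle. Follow the same induction, with $B=e$. If $\Sigma^0_e>0$, then $\det\Sigma^0_B<1$, and (4) gives strictness. Otherwise $p_e>0$. Contracting $e$ either turns another edge into a singleton, which strictly raises its factor, or leaves a cycle. In both cases $\det\Sigma^e>\Pi$. ∎

## 4. Proof of Theorem 1

Put
$$f(G,x)=-\ln\tau_+(G,x),\qquad L(x)=-\ln(1-x^2),\qquad \theta(s)=\frac{2s}{1+s}.$$
For the lower bounds on $\tau_+$ we allow parallel edges and loops. Loops impose no constraint.

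Let $e$ be any non-loop edge. Apply Lemma 6, with $B$ the ends of $e$, to the maximizers defining $\tau_+(G-e,x)$ and $\tau_+(G/e,x)$. The mixture is admissible for $\tau_+(G,x)$. Writing $z=\Sigma^0_e$ and $p=p_e$, we obtain
$$f(G,x)\le L(x)+(1-p)\big(f(G-e,x)-L(z)\big)+p\,f(G/e,x), \tag{6}$$
where $z,p\in[0,x]$ and $x-p=(1-p)z$.

We also need the following analogue of the estimate behind (2). For $0\le r\le x$,
$$f(G,x)\le f(G,r)+\operatorname{rk}(E)\ln\frac{1-r}{1-x}. \tag{7}$$
By Fischer's inequality, $f$ is additive over components, so assume that $G$ is connected. Let $S$ attain $\tau_+(G,r)$, and put $1-t=(1-x)/(1-r)$. Then $(1-t)S+tJ$ is admissible at $x$, and its determinant is
$$(1-t)^{n-1}\det S\cdot\big(1-t+t\,\mathbf 1^TS^{-1}\mathbf 1\big).$$
By Cauchy–Schwarz, $\mathbf 1^TS^{-1}\mathbf 1\ge n^2/(\mathbf 1^TS\mathbf 1)\ge1$. This proves (7).

### The lower bound in (a)

We claim that for arbitrary numbers $r_e\in[0,x]$,
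$$f(G,x)\le\sum_eL(r_e)+\int_0^x\operatorname{rk}\{e:r_e<s\}\,\frac{ds}{1-s}. \tag{8}$$
Induct on $|E|$, for all $x$ simultaneously. The edgeless case is trivial, and loops may be deleted. By (7), it suffices to treat $x=\max_er_e$. Choose $e$ with $r_e=x$.

This edge belongs to none of the sets in the integral, and deleting or contracting it cannot increase their ranks. So the right side of (8) for $G-e$ or for $G/e$ is at most its value for $G$ minus $L(x)$. Now (6) proves (8).

For each $s\in[0,x]$, choose $F_s$ minimizing $\operatorname{rk}F-\theta(s)|F|$. These sets are nested, by the standard argument for principal partitions [F]. Namely, if $s<s'$, replacing $(F_s,F_{s'})$ by $(F_s\cap F_{s'},F_s\cup F_{s'})$ lowers the sum of the two objectives by at least
$$(\theta(s')-\theta(s))\,|F_s\setminus F_{s'}|,$$
because rank is submodular. Hence $F_s\subseteq F_{s'}$.

Put $r_e=\inf(\{s:e\in F_s\}\cup\{x\})$. Then $F_s=\{e:r_e<s\}$ for all but finitely many $s$. Since $L(r)=\int_0^r\theta(s)\,ds/(1-s)$, the right side of (8) equals $\beta(G,x)$.

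### Part (b)

Let $c=4(x-q)$. We prove $f(G,x)\le mL(x)-cN_q(G)$ by induction on $m$, the case $m=0$ being trivial. Adding a loop increases $N_q$ by $q$, and $cq\le x^2\le L(x)$. So loops preserve the bound.

For a non-loop edge $e$, let $\zeta\in[0,1]$ be the probability that its ends are connected in $E_q\setminus\{e\}$. Then
$$N_q(G)=N_q(G-e)+q\zeta,\qquad N_q(G/e)=N_q(G-e)+\zeta.$$
By (6) and induction,
$$f(G,x)\le mL(x)-cN_q(G)+c(q-p)\zeta-(1-p)L(z).$$
If $p\ge q$, we are done. Otherwise,
$$(1-p)L(z)\ge(1-p)^2z^2=(x-p)^2\ge4(x-q)(q-p)\ge c(q-p)\zeta.$$

### The upper bound in (a)

Here $G$ is simple. Repeatedly delete a vertex of minimum degree, and let $d_v$ be the degree of $v$ when it is deleted. Let $X$ be a Gaussian vector whose covariance attains $\tau_+(G,x)$.

The sum of $X$ over the $d=d_v$ later neighbours of $v$ has covariance $dx$ with $X_v$ and variance at most $d+d(d-1)x$. Therefore
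$$\operatorname{Var}(X_v\mid\text{later coordinates})\le1-\frac{dx^2}{1+(d-1)x}.$$
By the factorization in (5), the negative logarithm of the right side is
$$\int_0^x\Big(1-\frac{1-s}{(1+ds)(1+(d-1)s)}\Big)\frac{\mathrm ds}{1-s}.$$
For every integer $d\ge0$,
$$(1+ds)(1+(d-1)s)\ge1-s+2ds\ge(1-s)(1+d\theta(s)).$$
The determinant is the product of the conditional variances, so
$$f(G,x)\ge\int_0^x\sum_v\frac{d_v\theta(s)}{1+d_v\theta(s)}\,\frac{\mathrm ds}{1-s}. \tag{9}$$

Let $c_v$ be the largest $d_u$ among the vertices deleted no later than $v$. Put $V_c=\{v:c_v=c\}$ and $m_c=\sum_{v\in V_c}d_v$. Each $V_c$ is an interval in the deletion order. Just before its first vertex is deleted, the remaining graph has minimum degree $c$, and $m_c$ counts its edges meeting $V_c$. Thus $m_c\ge c|V_c|/2$.

Fix $\theta=\theta(s)$. The vertices of $V_c$ contribute at least $\theta m_c/(1+c\theta)$ to the sum in (9). This is at least $\theta m_c/3$ if $c\theta\le2$, and at least $|V_c|/3$ if $c\theta>2$.

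Let $F$ be the set of edges induced by $\bigcup_{c\theta>2}V_c$. Then
$$\operatorname{rk}F\le\sum_{c\theta>2}|V_c|,\qquad |E\setminus F|=\sum_{c\theta\le2}m_c.$$
So the sum in (9) is at least $(\operatorname{rk}F+\theta|E\setminus F|)/3$, and $f(G,x)\ge\beta(G,x)/3$. ∎

## 5. Proof of Theorem 4

Fix $x\in(0,1)$. We use edges as rigid bars and bundles of long paths as springs, in the spirit of tensegrity frameworks [C].

**Lemma 7.** Let $H$ be a graph on $V$, and let numbers $w_{ab}>0$ be given for some pairs $\{a,b\}\subseteq V$. Form $H_\ell$ by joining each such pair by $k_{ab}=\lceil w_{ab}x^{-\ell_{ab}}\rceil$ new, internally disjoint paths of length $\ell_{ab}\in\{\ell,\ell+1\}$. As $\ell\to\infty$, the restriction of $A_{H_\ell}(x)$ to $V$ converges to the unique maximizer on $\mathcal A(H,x)$ of
$$\Phi(S)=\ln\det S+2\sum w_{ab}S_{ab}.$$

*Proof.* Consider the path on $0,\dots,\ell$, and put $\partial=\{0,\ell\}$ and $\rho=x^\ell$. For $|z|<1$, call a positive definite $M$ *feasible* if it has unit diagonal, entry $x$ on the path edges, and $M_{0\ell}=z$. Let
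$$\phi_\ell(z)=\sup_{M\text{ feasible}}h_\partial(M)-\ell\ln(1-x^2),$$
with $\sup\emptyset=-\infty$. We claim that
$$\phi_\ell(z)\le2\rho z+O(\rho^2)\ \text{ uniformly in }z,\qquad \phi_\ell(z)=2\rho z+o(\rho)\ \text{ for fixed }z. \tag{10}$$

Let $P=(x^{|i-j|})$. Then $\det P=(1-x^2)^\ell$, and $P^{-1}$ is tridiagonal with norm bounded independently of $\ell$. The two columns of $P_{\cdot,\partial}P_\partial^{-1}$ are
$$\alpha_i=\frac{x^i-\rho x^{\ell-i}}{1-\rho^2}\in[0,x^i],\qquad \gamma_i=\alpha_{\ell-i}.$$
Put
$$Q=P+(z-\rho)(\alpha\gamma^T+\gamma\alpha^T).$$
This changes the endpoint correlation to $z$ and keeps the conditional law of the interior given the endpoints. Thus $Q$ is positive definite and $h_\partial(Q)=h_\partial(P)$. Also, $Q^{-1}-P^{-1}$ is $Q_\partial^{-1}-P_\partial^{-1}$ padded with zeros.

A feasible $M$ agrees with $Q$ on $\partial\times\partial$ and with $P$ on the three central diagonals. Since $\alpha^TP^{-1}\gamma=(P_\partial^{-1})_{0\ell}=-\rho/(1-\rho^2)$, we get
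$$\operatorname{tr}\big(Q^{-1}(M-Q)\big)=\operatorname{tr}\big(P^{-1}(P-Q)\big)=\frac{2\rho(z-\rho)}{1-\rho^2}.$$
Concavity of $\ln\det$ now gives
$$\phi_\ell(z)\le-\ln(1-\rho^2)+\frac{2\rho(z-\rho)}{1-\rho^2},$$
which is the first part of (10).

For the second part, obtain $M$ from $Q$ by resetting the three central diagonals to those of $P$. Each entry changes by at most $4x^{\ell-1}$, so $\|M-Q\|_{\mathrm F}^2=O(\ell\rho^2)$. For fixed $z$, the norm of $Q^{-1}$ is bounded. Hence $M$ is feasible for large $\ell$, and the concavity bound is attained up to $O(\ell\rho^2)=o(\rho)$. This proves (10).

For $\Sigma\in\mathcal A(H_\ell,x)$, the chain rule and the fact that conditioning reduces entropy give
$$\ln\det\Sigma\le\ln\det\Sigma_V+\sum_{\text{paths}}h_\partial(\Sigma_{\text{path}}).$$
For any compatible marginals, equality is achieved by attaching the path interiors conditionally independently given their endpoints. So the restriction $S_\ell$ of $A_{H_\ell}(x)$ to $V$ maximizes
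$$\Phi_\ell(S)=\ln\det S+\sum k_{ab}\phi_{\ell_{ab}}(S_{ab}).$$
By (10), $\Phi_\ell\le\Phi+o(1)$ uniformly and $\Phi_\ell\to\Phi$ pointwise. Thus $\Phi(S_\ell)\to\max\Phi$. The lemma follows because $\Phi$ is strictly concave with compact superlevel sets. ∎

**Step 1: a negative correlation.** Write $x=\cos2\omega$ with $0<\omega<\pi/4$, and choose $N\ge3$ with $\cos N\omega<0$. Let $H_0$ be the forest on $\{0,\dots,N\}$ with edges $\{i,i+2\}$. Put
$$\Lambda(S)=\sum_{i=1}^{N-1}(S_{i-1,i}+S_{i,i+1}).$$
A matrix in the closure of $\mathcal A(H_0,x)$ is the Gram matrix of unit vectors $p_i$ with $\langle p_i,p_{i+2}\rangle=x$. For such vectors,
$$\langle p_i,p_{i-1}+p_{i+1}\rangle\le\sqrt{2+2x}=2\cos\omega,$$
with equality exactly when $p_{i-1}+p_{i+1}=2\cos\omega\cdot p_i$.

The vectors $p_i=(\cos i\omega,\sin i\omega)$ attain all these equalities, so every maximizer of $\Lambda$ satisfies the recurrence. This forces $S_{01}=(1+x)/(2\cos\omega)=\cos\omega$, and then $S_{0N}=\cos N\omega<0$.

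Let $S^{(t)}$ maximize $\ln\det S+t\Lambda(S)$. Since $\ln\det S^{(t)}\le0$, every $S\in\mathcal A(H_0,x)$ satisfies
$$\Lambda(S^{(t)})\ge\Lambda(S)+t^{-1}\ln\det S.$$
Hence every limit point as $t\to\infty$ maximizes $\Lambda$. Fix $t$ with $S^{(t)}_{0N}<0$.

Lemma 7 now gives a connected graph $H$ with $A_H(x)_{ab}<0$, where $a=0$ and $b=N$. Choosing the path parities to respect a proper $2$-colouring of $H_0$ makes $H$ bipartite. Every cycle contains an added path, so the girth can be made arbitrarily large.

**Step 2: a weak spring across this pair.** Fix $H$. Choose $w>0$ so small that the maximizer of $\ln\det S+2wS_{ab}$ on $\mathcal A(H,x)$ still has a negative $ab$ entry. Form $G_\ell$ by adding $k=\lceil wx^{-\ell}\rceil$ paths of length $\ell$ from $a$ to $b$, with the parity that keeps the graph bipartite. Put $A=A_{G_\ell}(x)$ and $K=A^{-1}$.

By Lemma 7, $A_{V(H)}$ converges to a positive definite matrix, and $A_{ab}\le-\delta$ for some $\delta>0$ and all large $\ell$. This is assertion 1.

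The matrix $(A_{V(H)})^{-1}$ is a Schur complement of $K$. It differs from $K_{V(H)}$ only on $\{a,b\}\times\{a,b\}$. As $ab\notin E(H)$, the numbers $y_e$ for $e\in E(H)$ therefore stay bounded.

Consider a new path $a=v_0,\dots,v_\ell=b$. At an interior vertex $v_i$, let $y_-$ and $y_+$ be the values on its two edges, and let $c=A_{v_{i-1}v_{i+1}}\in(-1,1)$. From $KA=I$,
$$xK_{v_iv_i}=y_-+cy_+=cy_-+y_+.$$
So $y_e$ has one common value $y>0$ along the path, and $K_{v_iv_i}=1+2xy$.

Put $y_0=x/(1-x^2)$, $\eta=1/y_0-1/y$ and $u_i=A_{v_ia}$. Column $a$ of $KA=I$ gives
$$u_{i+1}=(x+x^{-1}-\eta)u_i-u_{i-1}\qquad(1\le i<\ell).$$
In terms of $D_i=u_i-xu_{i-1}$, this reads
$$D_1=0,\qquad D_{i+1}=D_i/x-\eta u_i.$$
If $\eta\le0$, induction gives $D_i\ge0$ and $u_i>0$, contradicting $u_\ell<0$. Hence $\eta>0$, that is, $y>y_0$. This is assertion 2.

Since $u_i\le1$, the recurrence also gives $D_i\ge-\eta x^{-\ell}/(1-x)$. Therefore
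$$-\delta\ge u_\ell=x^\ell+\sum_{i=1}^\ell x^{\ell-i}D_i\ge-\frac{\eta x^{-\ell}}{(1-x)^2}.$$
It follows that $y-y_0=\eta yy_0\ge\delta(1-x)^2y_0^2x^\ell$ on each of the $k\ell$ new edges.

By [CS, Lemma 7.1], $\frac{d}{dx}\ln\tau(G,x)=-2\sum_ey_e$ for every fixed graph $G$. Applied to $G_\ell$, this gives
$$\frac d{ds}\bigg|_{s=x}\ln\frac{\tau(G_\ell,s)}{(1-s^2)^{|E(G_\ell)|}}=2\sum_e(y_0-y_e)\le O(1)-2w\delta(1-x)^2y_0^2\,\ell.$$
The right side is negative for large $\ell$, which proves assertion 3. ∎

## 6. Proof of Theorem 5

The variational formula has the form familiar from the spherical model [BK]. Put
$$y_1=\frac1{d(1-x)},\qquad \Psi(y)=\int\ln\big(1+y(dx-\lambda)\big)\,d\mu(\lambda).$$
The function $\Psi$ is concave, with $\Psi(0)=0$ and $\Psi'(0)=dx$. For $x=0$ both sides of the theorem vanish, so assume $x>0$.

Write $n=|V(G_k)|$. Delete all edges at vertices of degree greater than $d$, and let $T$ be the resulting adjacency matrix. Its spectrum lies in $[-d,d]$. By convergence of moments, its empirical spectral measure tends to $\mu$.

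**Upper bound.** For $0\le y<y_1$, the matrix $K=(1+ydx)I-yT$ is positive definite, and $\operatorname{tr}(KA_{G_k}(x))=n+o(n)$. The inequality $\ln\det(KA)\le\operatorname{tr}(KA)-n$ gives
$$\ln\tau(G_k,x)\le-n\Psi(y)+o(n).$$

**Lower bound.** Fix $\varepsilon\in(0,1)$ and put $\eta=\varepsilon(1-x)/(2d+2)$. Choose $y\in(0,y_1)$ with $\Psi'(y)=0$ if possible. Otherwise $\Psi'>0$ throughout, and we take $y$ close to $y_1$. Set
$$g(\lambda)=\frac1{1+y(dx-\lambda)},\qquad t=y\Psi'(y)\ge0.$$
Direct calculation gives
$$\int g\,d\mu+t=1,\qquad \frac1d\int\lambda g\,d\mu+t=x-\frac td\Big(\frac1y-\frac1{y_1}\Big).$$
In particular $t<1$, and our choice of $y$ can make the last error term smaller than $\eta/2$.

Choose a polynomial $p$ with $g\le p\le g+\eta/2$ on $[-d,d]$, and put $W=p(T)+tJ$. Call a vertex *good* if its $(\deg p+2)$-ball is that of $\Gamma$, and *bad* otherwise. By vertex- and edge-transitivity, every good vertex $v$ and each of its neighbours $u$ satisfy
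$$|W_{vv}-1|\le\eta,\qquad |W_{uv}-x|\le\eta.$$

To handle the bad vertices, put
$$\varphi_v=\max\big(0,\ \pi/2-\eta\operatorname{dist}(v,\text{bad vertices})\big)$$
and
$$M_{uv}=\cos\varphi_u\cos\varphi_v\,W_{uv}+\sin\varphi_u\sin\varphi_v\,C_n(x)_{uv}.$$
Then $M\succeq cI$, where $c=\min(1-x,\min_{[-d,d]}p)>0$. Also $M$ agrees with $W$ on $U=\{v:\varphi_v=0\}$, and $|U|=n-o(n)$. Since $M\succeq cI$ and $p(T)$ has bounded norm,
$$\ln\det M\ge\ln\det p(T)_U-o(n)\ge\ln\det p(T)-o(n)\ge-n\Psi(y)-o(n).$$

The diagonal and edge entries of $M$ are within $2\eta$ of their required values. They are exact except at good vertices and on edges meeting them, and both ends of such edges have degree $d$. So there is a symmetric correction $R$, of norm at most $2\eta(d+1)=\varepsilon(1-x)$, such that
$$\Sigma=(1-\varepsilon)M+\varepsilon C_n(x)+R$$
has exactly the required entries. Since $C_n(x)\succeq(1-x)I$, we have $\Sigma\succeq(1-\varepsilon)M$. Hence
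$$\liminf_k\frac1n\ln\tau(G_k,x)\ge\ln(1-\varepsilon)-\sup\Psi.$$
Letting $\varepsilon\to0$ proves the general formula.

**Regular trees.** The limit is at least (3) by (2), and equality for $x<1/(d-1)$ is [CS, Theorem 1.9]. For $x\ge1/(d-1)$, let $y\uparrow y_1$ in the upper bound and use McKay's integral [M],
$$\int\ln(d-\lambda)\,d\mu(\lambda)=\ln\frac{(d-1)^{d-1}}{(d^2-2d)^{d/2-1}}.$$
The resulting upper bound is $\ln(d(1-x))-\int\ln(d-\lambda)\,d\mu$, which equals (3). ∎

The remaining problem of [CS], Problem 12.6 on random graphs, is not addressed here.
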